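\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{Extremal Ky Fan $p$-$k$ norms of graphs via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Ky Fan $p$-$k$ norm of a graph is the $\ell_p$ norm of its $k$ largest
singular values. For each $k\ge4$, Lin found an exponent
$\vartheta_k\in[1,2)$ at which the Tur\'an graph $T_k(n)$ is the only
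maximizer of this norm for large $n$. He also identified the unique graph
in second place and described the graphs whose norm is close to the upper
bound. We give a short, self-contained proof of these results. An averaging
argument recovers a vertex partition from the leading eigenvectors. A single
convexity inequality then shows that every pair of vertices violating this
partition lowers the norm by a definite amount. This replaces the
second-order spectral perturbation theory of the original proof.
\end{abstract}
\noindent\textbf{MSC} 05C50, 05C35, 15A18, 15A60.\\
\textbf{Keywords:} Ky Fan $p$-$k$ norm; Singular value; Tur\'an graph;
Stability; Convexity.

\section{Introduction}\label{sec:intro}

For a simple graph $G$ of order $n$ and size $m$, denote by
$\sigma_1\ge\dots\ge\sigma_n$ the moduli of the eigenvalues of the adjacency
matrix $A=A(G)$. Given $p\ge1$ and $k\le n$, the Ky Fan $p$-$k$ norm of $G$ is
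\[
 S_{p,k}(G)=\bigl(\sigma_1^p+\dots+\sigma_k^p\bigr)^{1/p}.
\]
The problem of maximizing $S_{1,k}$ over graphs of given order goes back to
Nikiforov~\cite{Nik2011}, who proved that $S_{1,k}(G)\le(1+\sqrt k)n/2$.
For the whole spectrum, Koolen and Moulton~\cite{KM2001} bounded the energy
$S_{1,n}$ by combining $\sum_i\sigma_i^2=2m$ with $\sigma_1\ge2m/n$.
Extensions of their method to Schatten norms are surveyed
in~\cite{Nik2016}.

Lin~\cite{Lin2026} recently solved the maximum problem, for large orders, at
one exponent for each $k\ge4$. Set
\[
 \vartheta_k=\frac{\log\bigl((k-1)(k-2)/2\bigr)}{\log(k-1)},\qquad
 C_k=\frac1k\binom k2^{1/\vartheta_k}.
\]
Since $\vartheta_4=1$, the classical Ky Fan $4$-norm is included. As usual,
$T_k(n)$ is the balanced complete $k$-partite graph of order $n$. For
$n=kt+r$ with $0\le r<k$, we also need the complete $k$-partite graphs
\[
 H^-=K_{t-1,\,t^{[k-r-2]},\,(t+1)^{[r+1]}}\quad(r\le k-2),\qquad
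 H^+=K_{t^{[k-r+1]},\,(t+1)^{[r-2]},\,t+2}\quad(r\ge2),
\]
where brackets indicate multiplicities. At least one of them is defined. If
only one is, call it $H^*$. If both are, let $H^*=H^+$ for $k\le5$ and
$H^*=H^-$ for $k\ge6$.

\begin{theorem}[Lin {\cite[Theorems~1.1 and~4.9]{Lin2026}}]\label{main:order}
Let $k\ge4$.
\begin{enumerate}
\item[\textup{(i)}] If $G$ has order $n\ge k$, then
$S_{\vartheta_k,k}(G)\le nC_k$. Equality occurs exactly when $k\mid n$ and
$G\cong T_k(n)$.
\item[\textup{(ii)}] If $n$ is sufficiently large, then
\[
 S_{\vartheta_k,k}(T_k(n))>S_{\vartheta_k,k}(H^*)>S_{\vartheta_k,k}(G)
\]
for every graph $G$ of order $n$ isomorphic to neither $T_k(n)$ nor $H^*$.
\end{enumerate}
\end{theorem}

A companion theorem describes the graphs with small deficit
$\Delta_k(G)=nC_k-S_{\vartheta_k,k}(G)$. For graphs on a common vertex set,
put $\dist(G,H)=|E(G)\mathbin\triangle E(H)|$. For $H=K_{n_1,\dots,n_k}$ of
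order $n$, put $V_j(H)=\sum_i(n_i-n/k)^j$.

\begin{theorem}[Lin {\cite[Theorem~1.2]{Lin2026}}]\label{main:structure}
Let $k\ge4$. There exist $\delta,K,N>0$ such that, whenever $G$ has order
$n\ge N$ and $\Delta_k(G)\le\delta$, some complete $k$-partite graph $H$ on
the vertices of $G$ satisfies
\[
 \dist(G,H)+V_2(H)\le Kn\Delta_k(G).
\]
Moreover, along a sequence of graphs of orders $n\to\infty$, we have
$\Delta_k(G)\to0$ if and only if complete $k$-partite graphs $H$ can be
chosen with $\dist(G,H)+V_2(H)=o(n)$.
\end{theorem}

We give a shorter proof of both theorems; the only earlier proof known to us
is Lin's. That proof has two long steps. The first is a rounding lemma
\cite[Lemma~3.2]{Lin2026}, which selects $k$ well-conditioned rows of a
spectral projection, inverts their Gram matrix and eliminates exceptional
vertices. The second measures the effect of edge edits by bounding the
second derivative of the norm on a separated spectral cluster
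\cite[Proposition~4.2 and Lemma~4.3]{Lin2026}.

We replace the first step by one averaging argument
(Lemma~\ref{lem:round}), and we avoid the second. The point is to linearize
the norm at the unknown graph $G$ instead of at the nearby multipartite
graph $H$. Convexity then gives an inequality in the required direction,
with no remainder to estimate and no prior bound on the number of edits.
The order bound and its quantitative form come from a single identity, and
the expansion that separates $H^+$ from $H^-$ is read off from three
coefficients of a characteristic polynomial.

Several ingredients are borrowed. From~\cite{Lin2026} we keep the plan of
comparing $J-A$ with a scaled projection, the use of the trace and of the
Rayleigh quotient in that comparison, and the final count of part sizes.
Reading the edges of an extremal graph from the signs of a form in its
eigenvectors is an idea of Gregory, Hershkowitz and
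Kirkland~\cite[Lemma~3.4]{GHK2001} for the spread; see also~\cite{BRTU2022}.
Huang and Wei~\cite{HW2026} use it, with Ky Fan's principle, for the sum of
the two largest eigenvalues. Lemma~\ref{lem:convex} is a quantitative version
of it for $S_{p,k}$. Defining a class by one representative row resembles
the pivot step in correlation clustering~\cite{ACN2008}. No result of these
papers is assumed.

Section~\ref{sec:bounds} contains the two basic inequalities.
Section~\ref{sec:structure} recovers the partition and estimates the cost of
an edit. Section~\ref{sec:extremal} treats complete multipartite graphs and
proves both theorems, and Section~\ref{sec:questions} recalls two open
questions.

\section{General bounds for the deficit}\label{sec:bounds}

From now on $k\ge4$ is fixed, $p=\vartheta_k$, $\kappa=k-1$ and $a=n/k$. The
definition of $p$ gives
\begin{equation}\label{eq:p}
 1\le p<2,\qquad \kappa^{p-1}+1=\frac k2,\qquad \kappa^p+\kappa=\binom k2.
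\end{equation}
We write $\one$ and $J$ for the all-ones vector and matrix, $\|\cdot\|$ for
the Euclidean norm, and $\|\cdot\|_F$ for the Frobenius norm. Let
$u_1,\dots,u_n$ be orthonormal eigenvectors of $A$, with eigenvalues $\mu_i$
ordered so that $|\mu_i|=\sigma_i$. By the Perron--Frobenius theorem we may
take $\mu_1=\sigma_1=:\rho$ and $u_1\ge0$. Recall that
$2m/n\le\rho\le n$.

It is convenient to work with the rescaled deficit
\[
 D(G)=\frac{2a^2}{p}\left[\binom k2-\sum_{i=1}^k\Bigl(\frac{\sigma_i}a\Bigr)^p\right]
 =\frac{2a^{2-p}}p\bigl[(nC_k)^p-S_{p,k}(G)^p\bigr].
\]
Among graphs of the same order, a larger norm means a smaller value of $D$.

\begin{lemma}\label{lem:deficit}
There is $c=c(k)>0$ such that every graph of order $n\ge k$ satisfies
\[
 D(G)\ge(n\rho-2m)+\sum_{i>k}\sigma_i^2
 +c\,(\rho-\kappa a)^2+c\sum_{i=2}^k(\sigma_i-a)^2 .
\]
\end{lemma}

\begin{proof}
Put
\[
 \phi(x)=x^2-1-\tfrac2p(x^p-1),\qquad
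 \psi(x)=x^2-kx+\kappa-\tfrac2p(x^p-\kappa^p).
\]
By \eqref{eq:p} and $\sum_i\sigma_i^2=2m$,
\[
 D(G)=(n\rho-2m)+\sum_{i>k}\sigma_i^2
 +a^2\psi(\rho/a)+a^2\sum_{i=2}^k\phi(\sigma_i/a).
\]
The derivatives $\phi'(x)=2x-2x^{p-1}$ and $\psi'(x)=\phi'(x)-k$ are convex
on $(0,\infty)$ and negative near $0$. They vanish at $1$ and at $\kappa$,
respectively. Hence each changes sign only at that point and has positive
slope there. Since $\phi(1)=\psi(\kappa)=0$, the functions $\phi(x)/(x-1)^2$
and $\psi(x)/(x-\kappa)^2$ extend to positive continuous functions on
$[0,k]$. This interval contains every $\sigma_i/a$, so we may take for $c$
the smaller of their minima.
\end{proof}

All terms in the lemma are nonnegative, so $S_{p,k}(G)\le nC_k$. For
$0\le x\le y$ we have $y^{p-1}(y-x)\le y^p-x^p\le py^{p-1}(y-x)$. Therefore
\begin{equation}\label{eq:compare}
 D(G)\asymp n\Delta_k(G),
\end{equation}
that is, each side is at most a constant depending on $k$ times the other.

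The second inequality expresses the convexity of $S_{p,k}^{\,p}$. We use Ky
Fan's maximum principle~\cite{Fan1949}: if $Z$ is real symmetric and
$u_1,\dots,u_k$ are orthonormal, then $\sum_iu_i^TZu_i$ is at most the sum of
the $k$ largest eigenvalues of $Z$.

\begin{lemma}\label{lem:convex}
Let $G$ be a graph with $\sigma_k>0$, and put
\[
 X=a\sum_{i=1}^k\sgn(\mu_i)\Bigl(\frac{\sigma_i}a\Bigr)^{p-1}u_iu_i^T .
\]
If $G'$ is a graph on the same vertices, with adjacency matrix $A'$, then
\[
 D(G')\le D(G)-2\sum_{v,w}X_{vw}(A'-A)_{vw}.
\]
\end{lemma}

\begin{proof}
Apply in turn Ky Fan's principle to $|A'|^p$, Jensen's inequality in an
eigenbasis of $A'$, and the tangent line inequality for $|x|^p$ at
$x=\mu_i=u_i^TAu_i$:
\[
 S_{p,k}(G')^p\ge\sum_{i=1}^ku_i^T|A'|^pu_i\ge\sum_{i=1}^k|u_i^TA'u_i|^p
 \ge\sum_{i=1}^k\Bigl(\sigma_i^p+p\sgn(\mu_i)\sigma_i^{p-1}u_i^T(A'-A)u_i\Bigr).
\]
Now multiply by $2a^{2-p}/p$.
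\end{proof}

\section{Small deficits and multipartite structure}\label{sec:structure}

Statements involving $o(\cdot)$ concern a sequence of graphs or matrices
whose orders $n$ tend to infinity, and are asserted for all sufficiently
large members of the sequence. All error terms are uniform in the vertices.

\subsection{Rounding a scaled projection}

\begin{lemma}\label{lem:round}
Let $R$ be a symmetric $(0,1)$ matrix of order $n$ whose row sums are
$a+o(n)$. Let $M$ be $a$ times an orthogonal projection, and suppose that
$\|R-M\|_F^2=o(n)$. Then the indices split into $k$ classes of size $a+o(n)$
such that $M_{vw}=1+o(1)$ if $v,w$ are in the same class, and $M_{vw}=o(1)$
otherwise.
\end{lemma}

\begin{proof}
Let $z_v$ be row $v$ of $M/\sqrt a$. Since $M^2=aM$, we have
$\langle z_v,z_w\rangle=M_{vw}$. Each row of $R$ has length
$\sqrt{a+o(n)}$ and is within $o(\sqrt n)$ of the corresponding row of $M$.
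Thus $\|z_v\|=1+o(1)$ for every $v$.

Given $v$, there are $a+o(n)$ indices $v'$ with $R_{v'v}=1$. By averaging,
we can choose one for which row $v'$ of $R-M$ has squared length at most
$\|R-M\|_F^2/(a+o(n))=o(1)$. Then
$\langle z_{v'},z_w\rangle=R_{v'w}+o(1)$ for all $w$. The case $w=v$ shows
that $\|z_v-z_{v'}\|=o(1)$, and hence
\[
 M_{vw}=\langle z_v,z_w\rangle=R_{v'w}+o(1)\qquad\text{for all }v,w.
\]
So $\|z_v-z_w\|$ is $o(1)$ if $R_{v'w}=1$, and $\sqrt2+o(1)$ otherwise. It
follows that $\|z_v-z_w\|<1$ is an equivalence relation, and that the class
of $v$ is the support of row $v'$ of $R$. Every class therefore has size
$a+o(n)$, and there are exactly $k$ classes.
\end{proof}

\subsection{The cost of an edit}

\begin{proposition}\label{prop:edit}
Suppose that $D(G)=o(n)$. Then there is a complete $k$-partite graph $H$ on
the vertices of $G$, with parts of size $a+o(n)$, such that
\begin{equation}\label{eq:lower}
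 D(G)\ge D(H)+(2+o(1))\dist(G,H).
\end{equation}
Also, uniformly over all graphs $G'$ on these vertices,
\begin{equation}\label{eq:upper}
 D(G')\le D(G)+(2+o(1))\dist(G,G').
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deficit},
\begin{equation}\label{eq:small}
 n\rho-2m=o(n),\qquad
 (\rho-\kappa a)^2+\sum_{i=2}^k(\sigma_i-a)^2+\sum_{i>k}\sigma_i^2=o(n).
\end{equation}
Cauchy's inequality gives $\sum_{i>k}\sigma_i=o(n)$, so
\[
 0=\tr A=\kappa a+a\sum_{i=2}^k\sgn(\mu_i)+o(n).
\]
Thus $\mu_2,\dots,\mu_k$ are all negative.

Next write $\one=\sum_i\theta_iu_i$, where $0\le\theta_1\le\sqrt n$. Then
\[
 n\rho-2m=\sum_i\theta_i^2(\rho-\mu_i)\ge(\rho-\sigma_2)(n-\theta_1^2),
\]
and $\rho-\sigma_2=(k-2)a+o(n)$. Consequently
\begin{equation}\label{eq:perron}
 \|\one-\sqrt n\,u_1\|^2=2n-2\sqrt n\,\theta_1\le2(n-\theta_1^2)=o(1).
\end{equation}

We apply Lemma~\ref{lem:round} to $R=J-A$ and $M=a\sum_{i=1}^ku_iu_i^T$. The
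vector $(A-\rho I)\one=(A-\rho I)(\one-\sqrt n\,u_1)$ has length $o(n)$.
Hence all degrees are $\kappa a+o(n)$, and all row sums of $R$ are $a+o(n)$.
Moreover,
\[
 R-M=(J-nu_1u_1^T)-(A+M-nu_1u_1^T).
\]
The first bracket has Frobenius norm $o(\sqrt n)$ by \eqref{eq:perron}. So
does the second, by \eqref{eq:small}, because its eigenvalues are
$\rho-\kappa a$, $a-\sigma_i$ for $2\le i\le k$, and $\mu_i$ for $i>k$. Let
$H$ be the complete $k$-partite graph on the classes given by the lemma, so
that $M_{vw}=1-A(H)_{vw}+o(1)$.

Now consider the matrix $X$ of Lemma~\ref{lem:convex}. The coefficient of
$au_iu_i^T$ in $X$ is $\kappa^{p-1}+o(1)$ for $i=1$, and $-1+o(1)$ for
$2\le i\le k$. The entries of $au_iu_i^T$ are bounded, since
$au_i(v)^2\le M_{vv}=1+o(1)$. By \eqref{eq:perron}, the entries of
$au_1u_1^T$ are $1/k+o(1)$. With \eqref{eq:p}, this yields
\[
 X_{vw}=(\kappa^{p-1}+1)\,au_1(v)u_1(w)-M_{vw}+o(1)=A(H)_{vw}-\tfrac12+o(1).
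\]
For any $G'$, the sum in Lemma~\ref{lem:convex} therefore consists of
$2\dist(G,G')$ nonzero terms, each equal to $\pm\frac12+o(1)$. This proves
\eqref{eq:upper}. For $G'=H$ all these terms are positive, which proves
\eqref{eq:lower}.
\end{proof}

\section{Stability and the two largest values}\label{sec:extremal}

\subsection{Complete multipartite graphs}

Define
\[
 \alpha=\frac12-\frac{(2p-3)(k-2)}{2k},\qquad
 \beta=\frac{(2p-3)(k-1)}{k^2}+\frac{(p-1)(2-p)(k-3)}{3k}.
\]
The next expansion corresponds to \cite[Lemma~4.1]{Lin2026}, and the signs
are checked with the rational bounds on $p$ used there. We derive it from
the characteristic polynomial, which is classical (see~\cite{EH1980}).

\begin{lemma}\label{lem:parts}
If $H$ is complete $k$-partite with parts of size $a+o(n)$, then
\[
 D(H)=\alpha V_2(H)+\frac\beta aV_3(H)+O\Bigl(\frac{V_2(H)^2}{a^2}\Bigr)
 =(\alpha+o(1))V_2(H).
\]
Here $0<\alpha<1$, while $\beta<0$ for $k=4,5$ and $\beta>0$ for $k\ge6$.
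\end{lemma}

\begin{proof}
Write the part sizes as $a(1+h_i)$, so that $\sum_ih_i=0$. Put
$q_j=\sum_ih_i^j=V_j(H)/a^j$ and $\varepsilon=\sqrt{q_2}=o(1)$. We use
$\equiv$ for equality up to $O(\varepsilon^4)$.

The matrix $A(H)/a$ vanishes on the orthogonal complement of the normalized
part indicators. On their span it is represented by $-I-Y$, where
$Y=\diag(h_i)-xx^T$ and $x_i=\sqrt{1+h_i}$. By interlacing for a rank-one
perturbation, the $k-1$ largest eigenvalues $y_1,\dots,y_{k-1}$ of $Y$ lie
between $\min h_i$ and $\max h_i$. Their elementary symmetric functions thus
satisfy $e_j=O(\varepsilon^j)$. As $\tr Y=-k$, the last eigenvalue of $Y$ is
$-k-e_1$. So the nonzero singular values of $A(H)/a$ are $\kappa+e_1$ and the
numbers $1+y_i$.

Let
\[
 f(y)=\prod_{i=1}^k(y-h_i)
 =y^k-\frac{q_2}2y^{k-2}-\frac{q_3}3y^{k-3}+O(\varepsilon^4)y^{k-4}+\cdots .
\]
Computing $\det(yI-Y)$ in two ways gives
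\[
 (y+k+e_1)\prod_{i=1}^{k-1}(y-y_i)
 =f(y)\Bigl(1+\sum_{i=1}^k\frac{1+h_i}{y-h_i}\Bigr)=(1+y)f'(y)-\kappa f(y).
\]
Compare the coefficients of $y^{k-2}$, $y^{k-3}$ and $y^{k-4}$:
\[
 e_2-(k+e_1)e_1=\frac{q_2}2,\quad
 (k+e_1)e_2-e_3=\frac{2q_3}3-\frac{(k-2)q_2}2,\quad
 (k+e_1)e_3-e_4\equiv\frac{(k-3)q_3}3 .
\]
The first relation shows that $e_1=O(\varepsilon^2)$. Solving from the last
relation to the first, we get
\[
 e_3\equiv\frac{k-3}{3k}q_3,\qquad
 e_2\equiv\frac{k-1}{k^2}q_3-\frac{k-2}{2k}q_2,\qquad
 ke_1\equiv e_2-\frac{q_2}2 .
\]
Newton's identities give $\sum_iy_i^2\equiv-2e_2$ and
$\sum_iy_i^3\equiv3e_3$. Hence, by the binomial series and \eqref{eq:p},
\begin{align*}
 \frac{D(H)}{a^2}
 &=\frac2p\Bigl[\kappa^p+\kappa-(\kappa+e_1)^p-\sum_{i=1}^{k-1}(1+y_i)^p\Bigr]\\
 &\equiv-ke_1+2(p-1)e_2+(p-1)(2-p)e_3\equiv\alpha q_2+\beta q_3 .
\end{align*}
This is the first formula, and the second follows from
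$|q_3|\le\varepsilon q_2$.

Since $|2p-3|\le1$, we have $0<\alpha<1$. For the sign of $\beta$, use
$(k-1)^{p-1}=(k-2)/2$ and
\[
 3k^2\beta=3(k-1)(2p-3)+k(k-3)(p-1)(2-p).
\]
For $k=4$ this equals $-9$. For $k=5$ we have $p<4/3$, so it is less than
$-4+10/4<0$. For $k=6$ we have $7/5<p<3/2$, so it exceeds
$-3+18\cdot6/25>0$. For $k\ge7$ we have $(k-2)^2>4(k-1)$, so $p>3/2$ and both
terms are positive.
\end{proof}

Combining the lemma with \eqref{eq:lower}, we see that if $D(G)=o(n)$, then
some complete $k$-partite graph $H$ satisfies
\begin{equation}\label{eq:key}
 D(G)\ge(\alpha+o(1))V_2(H)+(2+o(1))\dist(G,H).
\end{equation}

\subsection{The maximum and the second place}

\begin{proof}[Proof of Theorem~\ref{main:order}]
We begin with (ii). Let $n=kt+r$ with $0\le r<k$. If a complete $k$-partite
graph $H$ of order $n$ has part sizes $t+b_i$, then $\sum_ib_i=r$ and
\[
 V_2(H)=v_r+2\ell,\qquad\text{where}\quad v_r=r-\frac{r^2}k,\quad
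 \ell=\sum_i\frac{b_i(b_i-1)}2 .
\]
A summand of $\ell$ is $0$ for $b_i\in\{0,1\}$, is $1$ for
$b_i\in\{-1,2\}$, and is larger otherwise. So $\ell=0$ only for $T_k(n)$, and
$\ell=1$ only for $H^-$ and $H^+$. By Lemma~\ref{lem:parts},
\[
 D(T_k(n))=\alpha v_r+o(1),\qquad D(H^\pm)=\alpha(v_r+2)+o(1).
\]
In particular $D(T_k(n))<D(H^*)$ for large $n$. When both $H^+$ and $H^-$
exist, they have the same $\sum_ib_i$ and $\sum_ib_i^2$, while $\sum_ib_i^3$
equals $r+6$ and $r$, respectively. Hence $V_3(H^+)-V_3(H^-)=6$ and
\[
 D(H^+)-D(H^-)=6\beta/a+O(n^{-2}).
\]
By the sign of $\beta$, the graph $H^*$ has the strictly smaller deficit for
large $n$.

Suppose that for infinitely many $n$ some graph $G$, isomorphic to neither
$T_k(n)$ nor $H^*$, has $D(G)\le D(H^*)$. Then $D(G)=O(1)$. Choose $H$ as in
\eqref{eq:key}, with parameter $\ell$, and put $d=\dist(G,H)$. Then
\[
 (\alpha+o(1))(v_r+2\ell)+(2+o(1))d\le\alpha(v_r+2)+o(1).
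\]
Thus $\ell$ and $d$ are bounded, and $\alpha\ell+d\le\alpha+o(1)$. They are
nonnegative integers and $0<\alpha<1$, so eventually $d=0$ and $\ell\le1$.
Then $G$ is the one of $H^\pm$ other than $H^*$, which contradicts the
previous paragraph. This proves (ii).

The inequality in (i) was deduced from Lemma~\ref{lem:deficit}. If $k\mid n$,
the nonzero eigenvalues of $T_k(n)$ are $\kappa a$ and $-a$, the latter
$\kappa$ times, so equality holds by \eqref{eq:p}. Conversely, suppose that
$G$ attains equality. As in~\cite{Nik2011}, consider the blowup with
adjacency matrix $A\otimes J_s$, where $J_s$ is the all-ones matrix of order
$s$. Its order and its nonzero singular values are $s$ times those of $G$,
so it also attains equality. If $s$ is a large multiple of $k$, then (ii)
shows that it is $T_k(sn)$. The $s$ copies of a vertex of $G$ are pairwise
nonadjacent and so lie in one part. Hence $G$ is complete $k$-partite with
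all parts of size $n/k$.
\end{proof}

\subsection{Graphs with small absolute deficit}

\begin{proof}[Proof of Theorem~\ref{main:structure}]
Consider a sequence with $n\to\infty$ and $\Delta_k(G)\to0$. By
\eqref{eq:compare} we have $D(G)=o(n)$, so \eqref{eq:key} gives graphs $H$
with
\[
 \dist(G,H)+V_2(H)\le\frac2\alpha D(G)=O\bigl(n\Delta_k(G)\bigr)=o(n).
\]
This is one direction of the equivalence. It also proves the first
assertion, since counterexamples for $\delta=1/j$ and $K=N=j$, where
$j=k,k+1,\dots$, would form a sequence violating this estimate.

Conversely, let $\dist(G,H)+V_2(H)=o(n)$. Then $D(H)=o(n)$ by
Lemma~\ref{lem:parts}. Applying \eqref{eq:upper} with $H$ as the base graph
gives $D(G)\le D(H)+(2+o(1))\dist(G,H)=o(n)$. By \eqref{eq:compare},
$\Delta_k(G)\to0$.
\end{proof}

\section{Further questions}\label{sec:questions}

The perturbation estimates of~\cite{Lin2026} come with explicit orders for
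the remainders and are uniform for $p$ near $\vartheta_k$. The two theorems
need neither refinement, and we have not reproved them. The following
questions from \cite[Section~7]{Lin2026} are also left open.

\begin{problem}
For each $k\ge4$, find the least order from which
Theorem~\ref{main:order}(ii) holds.
\end{problem}

Some threshold is needed, since the conclusion fails for $k=4$ and $n=7$
\cite[Remark~4.10]{Lin2026}.

\begin{problem}
Is $T_k(n)$ still the unique maximizer of $S_{p,k}$ for large $n$ when
$p\ge1$ is close to $\vartheta_k$?
\end{problem}

Lemma~\ref{lem:convex} holds for every $p\ge1$ with the same proof. What is
missing at other exponents is a substitute for Lemma~\ref{lem:deficit}
strong enough to give \eqref{eq:small} for a maximizer.

\end{document}
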